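\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\newword}[1]{{\bfseries\itshape #1}}

\title{From open semigroups to flag amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
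Barkley, Karp, and Xie (2026) attached a \emph{flag amplituhedron} to any two partial flag varieties of a reductive group, extending the amplituhedron of Arkani-Hamed and Trnka (2014). Their construction is possible because a totally negative flag is transverse to all totally nonnegative flags. We prove this in one paragraph, uniformly in all Lie types, from the fact that the totally positive unipotent elements form an open semigroup lying in the big Bruhat cell. The resulting proof of their main theorem needs no representation theory and no cell decomposition of the totally nonnegative flag variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\noindent Arkani-Hamed and Trnka \cite{AT14} discovered the \newword{amplituhedron} in their study of scattering amplitudes. Barkley, Karp, and Xie \cite{BKX26} recently showed that it is one member of a family of spaces defined for every reductive group. The aim of this note is to give a short and elementary proof of their theorem.

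We begin with the objects involved. Take a real $(k+m)\times n$ matrix $Z$ with positive maximal minors, where $k+m\le n$, and write $\Gr_{k,n}^{\ge 0}$ for the set of $k$-planes with nonnegative Pl\"ucker coordinates. The amplituhedron is
\[
\cA_{n,k,m}(Z)\coloneqq\{Z(V)\mid V\in\Gr_{k,n}^{\ge0}\}\subseteq\Gr_{k,k+m}(\CC).
\]
In \cite{BKX26}, the role of $\ker(Z)$ is played by a totally negative parabolic subgroup $P\in\cP^J_{<0}$ of a reductive group $G$, and the role of $V$ by a totally nonnegative parabolic subgroup $P'\in\cQ^{J'}_{\ge0}$. The map $V\mapsto Z(V)$ becomes \newword{$P$-restriction},
\begin{equation}\label{restriction}
\rho_P(P')\coloneqq(P\cap P')U_P/U_P,
\end{equation}
whose domain consists of the $P'$ transverse to $P$. (Section~\ref{sec:background} explains the notation.) The theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BKX26}}]\label{main}
Fix $J,J'\subseteq I$ and $P\in\cP^J_{<0}$, and put $L=P/U_P$.
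\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, itemsep=2pt]
\item\label{main_defined} Every $P'\in\cQ^{J'}_{\ge0}$ is transverse to $P$, and $\rho_P(P')\in\cQ^{J\cap J'}(L)$. Thus the \newword{flag amplituhedron} $\rho_P(\cQ^{J'}_{\ge0})\subseteq\cQ^{J\cap J'}(L)$ is well-defined.
\item\label{main_grassmannian} Suppose that $G=\SL_n(\CC)$ and that $\cP^J$ and $\cQ^{J'}$ are Grassmannians. Then an isomorphism from $\cQ^{J\cap J'}(L)$ to a Grassmannian takes the flag amplituhedron onto an amplituhedron, and every amplituhedron arises in this way.
\end{enumerate}
\end{theorem}

The difficulty lies in transversality. Since this is an open condition, there is no obvious reason for it to pass from $\cQ^{J'}_{>0}$ to the closure $\cQ^{J'}_{\ge0}$. The proof in \cite{BKX26} lifts $P$ and $P'$ to Borel subgroups and quotes Barkley and Karp \cite[Theorem 1.7(i)]{BK26}. That theorem concerns pairs of cells in the Richardson decomposition, and belongs to a theory built on the positivity of the Mirkovi\'c--Vilonen basis. The Borel case can also be extracted from the inclusion of diamonds due to Guichard, Labourie, and Wienhard \cite[Corollary 3.9]{GLW}, which follows their development of nested diamonds and positive circles. Both theories yield much more than Theorem~\ref{main} requires.

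We use neither of them. Our argument rests on two ideas, each of which has appeared before:
\begin{enumerate}[label=(\arabic*), leftmargin=36pt, itemsep=4pt]
\item If $P'$ is totally \emph{positive}, then transversality holds because $U^-_{>0}$ is a semigroup. This is how Lusztig argues in \cite[Proposition 1.2]{Lus24}; see also \cite[Section 2]{GLW}.
\item The flags transverse to every point of an \emph{open} set form a \emph{closed} set. This observation underlies Zimmer's dual of a domain in a flag manifold \cite{Zim18} (see also \cite{Gal25}). It is a form of the textbook identity $O\overline{A}=OA$, valid for any open set $O$ and any subset $A$ of a topological group.
\end{enumerate}
Our contribution is to notice that these two ideas suffice, and that they apply directly to partial flag varieties. The whole argument is the proof of Proposition~\ref{big_cell}.

Apart from the basic structure of reductive groups, part~\ref{main_defined} uses only the definition of $U^-_{>0}$ and invariance of domain. Part~\ref{main_grassmannian} is linear algebra, once one knows that the two customary definitions of $\Gr_{k,n}^{\ge0}$ agree. As in \cite{BKX26}, we quote this fact (Theorem~\ref{two_definitions}); it plays no role in part~\ref{main_defined}.

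\subsection*{Outline}
Section~\ref{sec:background} fixes notation and proves two standard lemmas. Section~\ref{sec:transversality} contains the transversality argument and the proof of Theorem~\ref{main}\ref{main_defined}. Section~\ref{sec:type_A} treats Grassmannians and proves Theorem~\ref{main}\ref{main_grassmannian}.

\section{Background}\label{sec:background}

\noindent This section sets up the definitions, with the conventions of \cite{BKX26}. General references are \cite{Hum75} for reductive groups and \cite{Lus94,Lus98} for total positivity.

\subsection{Reductive groups and flag varieties}
Throughout, $G$ is a connected reductive group over $\CC$, split over $\RR$, and $g\cdot H$ means $gHg^{-1}$. We fix a real pinning. It consists of opposite Borel subgroups $B^\pm$ meeting in a split maximal torus $T$, together with a homomorphism $\phi_i:\SL_2(\CC)\to G$ for each simple root $\alpha_i$ ($i\in I$), such that
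\[
x_i(t)\coloneqq\phi_i\!\begin{bmatrix}1&t\\0&1\end{bmatrix}
\quad\text{and}\quad
y_i(t)\coloneqq\phi_i\!\begin{bmatrix}1&0\\t&1\end{bmatrix}
\]
parametrize the root subgroups of $\alpha_i$ and $-\alpha_i$. Write $U^-$ for the unipotent radical of $B^-$. The Weyl group has simple reflections $s_i$ and longest element $w_0$, whose length is $N=\dim U^-$. A representative of $w$ in the normalizer of $T$ is denoted $\dot w$.

For $J\subseteq I$, the subgroup $P_J^+$ is generated by $B^+$ and the $y_i(t)$ with $i\in J$, while $P_J^-$ is generated by $B^-$ and the $x_i(t)$ with $i\in J$. Their conjugacy classes are the \newword{flag varieties} $\cP^J$ and $\cQ^J$, respectively. If $\tau$ is the involution of $I$ with $w_0(\alpha_i)=-\alpha_{\tau(i)}$, then
\begin{equation}\label{opposite}
\dot w_0\cdot P^+_{\tau(J)}=P_J^-,
\end{equation}
and so $\cQ^J=\cP^{\tau(J)}$.

We need three standard facts. On real points we always use the Euclidean topology.
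\begin{enumerate}[label=(F\arabic*), leftmargin=42pt, itemsep=2pt]
\item\label{bruhat} The Bruhat cells $C(w)\coloneqq B^+\dot wB^+$ are pairwise disjoint, and $C(v)C(w)=C(vw)$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
\item\label{gauss} Multiplication $B^+\times U^-\to G$ is an open embedding defined over $\RR$. In particular, $B^+(\RR)\times U^-(\RR)\to G(\RR)$ is an open map.
\item\label{orbit} For $P'\in\cQ^J(\RR)$, the orbit map $G(\RR)\to\cQ^J(\RR)$, $g\mapsto g\cdot P'$, is open. (It is a submersion, since $G$ acts transitively on $\cQ^J$.)
\end{enumerate}

\subsection{\texorpdfstring{$P$}{P}-restriction}
Let $P\in\cP^J$ have unipotent radical $U_P$ and \newword{Levi factor} $L=P/U_P$. Put $L_J\coloneqq P_J^+\cap P_J^-$, a reductive group with simple roots indexed by $J$, and let $\pi_J:P_J^+\to L_J$ be the projection with kernel $U_{P_J^+}$. Any $g$ with $g\cdot P=P_J^+$ gives an isomorphism $L\simeq L_J$, and changing $g$ alters it by an inner automorphism. Hence the flag varieties of $L$ are unambiguously labeled by subsets of $J$; this is the meaning of $\cQ^{J\cap J'}(L)$.

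We call $P\in\cP^J$ and $P'\in\cQ^{J'}$ \newword{transverse} if some $g\in G$ satisfies
\begin{equation}\label{transverse}
g\cdot P=P_J^+\quad\text{and}\quad g\cdot P'=P_{J'}^-.
\end{equation}
The next lemma appears in \cite[Section 2.4]{BKX26}, and the subgroup $(P\cap P')U_P$ goes back to Borel and Tits \cite[Proposition 4.4]{BT65}.

\begin{lemma}\label{cotype}
If $g$ satisfies \eqref{transverse}, then the resulting isomorphism $L\simeq L_J$ takes $\rho_P(P')$ to $L_J\cap P_{J'}^-$. Moreover, $\rho_P(P')\in\cQ^{J\cap J'}(L)$.
\end{lemma}

\begin{proof}
The image of $\rho_P(P')$ is $\pi_J(P_J^+\cap P_{J'}^-)$, which contains $L_J\cap P_{J'}^-$. For the reverse inclusion, choose a cocharacter $\lambda$ of $T$ with $\langle\alpha_i,\lambda\rangle=0$ for $i\in J$ and $\langle\alpha_i,\lambda\rangle>0$ for $i\notin J$. Then $\pi_J(p)=\lim_{z\to0}\lambda(z)p\lambda(z)^{-1}$. Since $P_{J'}^-$ is closed and contains $T$, this limit lies in $P_{J'}^-$ if $p$ does.

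The group $L_J\cap P_{J'}^-$ contains the Borel subgroup $L_J\cap B^-$ of $L_J$, and it contains $x_i(\CC)$ exactly when $i\in J\cap J'$. It is therefore the opposite standard parabolic subgroup of $L_J$ labeled by $J\cap J'$.
\end{proof}

The elements of $\cQ^{J'}$ transverse to $P$ form one open $P$-orbit, on which $\rho_P$ is $P$-equivariant and hence a morphism. So the rational map $\rho_P$ is regular at $P'$ as soon as $P'$ is transverse to $P$.

\subsection{Total positivity}
Lusztig's totally positive part of $U^-$ is
\[
U^-_{>0}\coloneqq\{y_{i_1}(t_1)\cdots y_{i_N}(t_N)\mid t_1,\dots,t_N>0\},
\]
where $s_{i_1}\cdots s_{i_N}$ is any reduced expression for $w_0$. The freedom to choose the expression is part of the definition in \cite{BKX26}; it comes from identities in rank two \cite[Section 2]{Lus94}. Set
\[
\cP^J_{<0}\coloneqq\{u^{-1}\cdot P_J^+\mid u\in U^-_{>0}\},\qquad
\cQ^{J'}_{>0}\coloneqq\{v\cdot P^+_{\tau(J')}\mid v\in U^-_{>0}\},
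\]
and let $\cQ^{J'}_{\ge0}$ be the closure of $\cQ^{J'}_{>0}$ in $\cQ^{J'}(\RR)$.

The following properties and their proofs are due to Lusztig \cite{Lus94}. We include the proofs to show how little is involved.

\begin{lemma}\label{semigroup}
The set $U^-_{>0}$ is closed under multiplication, contained in $C(w_0)$, and open in $U^-(\RR)$.
\end{lemma}

\begin{proof}
Each $s_i$ begins some reduced expression for $w_0$, and $y_i(t)y_i(t')=y_i(t+t')$. Thus $y_i(t)U^-_{>0}\subseteq U^-_{>0}$ for all $t>0$, which gives the first claim.

For $t\ne0$, the element $y_i(t)$ lies in $C(s_i)$, because
\[
\begin{bmatrix}1&0\\t&1\end{bmatrix}=
\begin{bmatrix}1&t^{-1}\\0&1\end{bmatrix}
\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\begin{bmatrix}t&1\\0&t^{-1}\end{bmatrix}.
\]
So by \ref{bruhat}, for any reduced expression $w=s_{j_1}\cdots s_{j_l}$ we have
\begin{equation}\label{word}
y_{j_1}(t_1)\cdots y_{j_l}(t_l)\in C(w)\quad\text{if } t_1,\dots,t_l\ne0.
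\end{equation}
Taking $w=w_0$ gives the second claim.

Finally, suppose that distinct tuples $t,t'\in\RR_{>0}^N$ parametrize the same element of $U^-_{>0}$, and that they first differ in position $r$. Cancelling on the left, we get
\[
y_{i_r}(t_r-t_r')\,y_{i_{r+1}}(t_{r+1})\cdots y_{i_N}(t_N)=y_{i_{r+1}}(t'_{r+1})\cdots y_{i_N}(t'_N).
\]
By \eqref{word} the two sides lie in different Bruhat cells, a contradiction. Hence $U^-_{>0}$ is the image of a continuous injection $\RR_{>0}^N\to U^-(\RR)\simeq\RR^N$, and it is open by invariance of domain.
\end{proof}

\section{Transversality of negative and nonnegative flags}\label{sec:transversality}

\noindent We now come to the main step: every element of $U^-_{>0}$ moves all of $\cQ^{J'}_{\ge0}$ into the open Schubert cell.

\begin{proposition}\label{big_cell}
Let $u\in U^-_{>0}$ and $P'\in\cQ^{J'}_{\ge0}$. Then $u\cdot P'=b\cdot P_{J'}^-$ for some $b\in B^+$.
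\end{proposition}

\begin{proof}
The set $O\coloneqq B^+(\RR)\,U^-_{>0}$ contains $u$, and it is open in $G(\RR)$ by Lemma~\ref{semigroup} and \ref{gauss}. By \ref{orbit}, the set $\{h^{-1}u\cdot P'\mid h\in O\}$ is then a neighborhood of $P'$ in $\cQ^{J'}(\RR)$, so it meets $\cQ^{J'}_{>0}$. In other words,
\[
u\cdot P'=hv\cdot P^+_{\tau(J')}\quad\text{for some } h\in O\text{ and } v\in U^-_{>0}.
\]
By Lemma~\ref{semigroup} again, $hv\in B^+U^-_{>0}U^-_{>0}\subseteq B^+\dot w_0B^+$. Writing $hv=b\dot w_0b'$ with $b,b'\in B^+$, we obtain $u\cdot P'=b\dot w_0\cdot P^+_{\tau(J')}=b\cdot P_{J'}^-$ from \eqref{opposite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{main_defined}]
Write $P=u^{-1}\cdot P_J^+$ with $u\in U^-_{>0}$. Given $P'\in\cQ^{J'}_{\ge0}$, take $b$ from Proposition~\ref{big_cell}. Since $b\in P_J^+$, the element $g=b^{-1}u$ satisfies \eqref{transverse}. So $P'$ is transverse to $P$, and $\rho_P(P')\in\cQ^{J\cap J'}(L)$ by Lemma~\ref{cotype}.
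\end{proof}

\begin{example}
Let $G=\SL_2(\CC)$ and $J=J'=\emptyset$, and coordinatize the flag variety by the slope of a line in $\CC^2$. Then $y_1(t)$ adds $t$ to the slope, $\cP^\emptyset_{<0}=(-\infty,0)$, and $\cQ^\emptyset_{\ge0}=[0,\infty]$. Transverse means distinct. The proof above amounts to saying that an open set which misses $(0,\infty)$ also misses its closure. Openness is essential: the slope $0$ is a limit of totally negative flags, and is not transverse to itself.
\end{example}

\begin{remark}
For $J=J'=\emptyset$, we have shown that every totally negative Borel subgroup is opposed to every totally nonnegative one. Up to inverting the pinning, this is the second assertion of \cite[Theorem 1.7(i)]{BK26}. We do not recover the first assertion, which concerns arbitrary intersecting Bruhat intervals and is not needed for Theorem~\ref{main}.
\end{remark}

\section{Grassmannian flag amplituhedra in type \texorpdfstring{$A$}{A}}\label{sec:type_A}

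\noindent In this section $G=\SL_n(\CC)$, the group $B^+$ is upper-triangular, $I=\{1,\dots,n-1\}$, and $y_i(t)$ is the identity matrix with $t$ inserted in position $(i+1,i)$. The translation to amplituhedra is that of \cite[Section 3.2]{KW19} and \cite[Section 4.1]{BKX26}; we carry it out in full.

\subsection{Pl\"ucker coordinates and duality}
Let $E_k\coloneqq\spn(e_1,\dots,e_k)$ for $0\le k\le n$, so that $P^+_{I\setminus\{k\}}=\Stab(E_k)$. Taking stabilizers identifies $\Gr_{k,n}(\CC)$ with $\cP^{I\setminus\{k\}}=\cQ^{I\setminus\{n-k\}}$. The definitions of Section~\ref{sec:background} become
\[
\Gr_{k,n}^{>0}=\{uE_k\mid u\in U^-_{>0}\},\qquad
\Gr_{k,n}^{<0}=\{u^{-1}E_k\mid u\in U^-_{>0}\},\qquad
\Gr_{k,n}^{\ge0}=\overline{\Gr_{k,n}^{>0}}.
\]
The last of these agrees with the definition given in the introduction:

\begin{theorem}[{Rietsch; see \cite[Theorem 1.1]{BK23}}]\label{two_definitions}
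A subspace $V\in\Gr_{k,n}(\RR)$ lies in $\Gr_{k,n}^{>0}$ (respectively, $\Gr_{k,n}^{\ge0}$) if and only if its Pl\"ucker coordinates can be scaled to be all positive (respectively, all nonnegative).
\end{theorem}

Let $\delta$ be the diagonal matrix with entries $1,-1,1,\dots$, and let $\perp$ refer to the standard bilinear form on $\CC^n$. The involution $V\mapsto V^\vee\coloneqq\delta(V^\perp)$ commutes with $\delta$ and exchanges sums with intersections. We need the following well-known facts about it.

\begin{lemma}\label{duality}
The map $V\mapsto V^\vee$ gives bijections $\Gr^{\ge0}_{k,n}\to\Gr^{\ge0}_{n-k,n}$ and $\Gr^{<0}_{k,n}\to\Gr^{<0}_{n-k,n}$. The elements of $\Gr^{<0}_{d,n}$ are precisely the kernels of the real $(n-d)\times n$ matrices with positive maximal minors.
\end{lemma}

\begin{proof}
Choose $g\in\SL_n(\CC)$ whose first $k$ columns span $V$. The last $n-k$ rows of $\delta g^{-1}\delta$ span $V^\vee$. By Jacobi's formula for the minors of an inverse matrix, the maximal minor of these rows in a column set $A$ equals the maximal minor of the first $k$ columns of $g$ in the rows complementary to $A$. So $V$ and $V^\vee$ have the same Pl\"ucker coordinates up to relabeling, and by Theorem~\ref{two_definitions} the involution preserves total positivity and total nonnegativity.

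Next, $\delta y_i(t)\delta=y_i(t)^{-1}$, and the reverse of a reduced expression for $w_0$ is another one. Hence $\delta U^-_{>0}\delta=(U^-_{>0})^{-1}$, and so $\Gr^{<0}_{k,n}=\delta(\Gr^{>0}_{k,n})$. Thus the involution preserves total negativity as well. Finally, a subspace $K$ is totally negative if and only if $(\delta K)^\vee=K^\perp$ is totally positive. Since $K=\ker(Z)$ means that $K^\perp$ is the row span of $Z$, the last claim follows from Theorem~\ref{two_definitions}.
\end{proof}

\subsection{(Tree) amplituhedra}
We finish by computing $\rho_P$ for a pair of Grassmannians.

\begin{proof}[Proof of Theorem~\ref{main}\ref{main_grassmannian}]
Let $P=\Stab(K)$ with $K\in\Gr_{d,n}^{<0}$, and let $P'=\Stab(V)$ with $V\in\Gr_{k,n}^{\ge0}$. Then $L$ is the determinant-one subgroup of $\GL(K)\times\GL(\CC^n/K)$. By part~\ref{main_defined}, some $g\in G$ moves $K$ to $E_d$ and $V$ to $\spn(e_{n-k+1},\dots,e_n)$. In this position $L_J$ is block-diagonal and $V$ is the direct sum of its intersections with the two blocks. So Lemma~\ref{cotype} shows that $\rho_P(P')$ is the stabilizer in $L$ of the pair
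\[
\big(V\cap K,\ (V+K)/K\big).
\]
We also see that $V\cap K=0$ if $d+k\le n$, and that $V+K=\CC^n$ if $d+k>n$.

Suppose first that $m\coloneqq n-d-k\ge0$. Then $\cQ^{J\cap J'}(L)$ is the Grassmannian $\Gr_k(\CC^n/K)$, and $\rho_P(P')$ corresponds to $(V+K)/K$. By Lemma~\ref{duality}, we have $K=\ker(Z)$ for a $(k+m)\times n$ matrix $Z$ with positive maximal minors, and every such $Z$ occurs for some $K$. The isomorphism $\Gr_k(\CC^n/K)\to\Gr_{k,k+m}(\CC)$ induced by $Z$ sends $(V+K)/K$ to $Z(V)$. It therefore takes the flag amplituhedron onto $\cA_{n,k,m}(Z)$, and every amplituhedron is obtained.

Suppose instead that $m\coloneqq d+k-n>0$. Then $\cQ^{J\cap J'}(L)$ is $\Gr_m(K)$, and $\rho_P(P')$ corresponds to $V\cap K$. By Lemma~\ref{duality}, we have $K^\vee=\ker(Z)$ for a $d\times n$ matrix $Z$ with positive maximal minors. The map $X\mapsto Z(X^\vee)$ is an isomorphism $\Gr_m(K)\to\Gr_{n-k,d}(\CC)$, and it sends $V\cap K$ to $Z(V^\vee+K^\vee)=Z(V^\vee)$. As $V$ runs over $\Gr_{k,n}^{\ge0}$, its dual $V^\vee$ runs over $\Gr_{n-k,n}^{\ge0}$. So the flag amplituhedron is taken onto $\cA_{n,n-k,m}(Z)$.
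\end{proof}

\end{document}
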